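\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{open}[theorem]{Open question}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Cantor}{2^{\N}}
\newcommand{\Baire}{\N^{\N}}
\newcommand{\Ew}{\mathcal{E}_{\mathrm{w}}}
\newcommand{\Es}{\mathcal{E}_{\mathrm{s}}}
\newcommand{\Sw}{\mathcal{S}_{\mathrm{w}}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\KO}{\mathcal{O}}
\newcommand{\Th}{\operatorname{Th}}
\newcommand{\up}{^{\uparrow}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dq}{\mathbf{q}}
\newcommand{\cat}{{}^{\frown}}

\title[Arithmetic in the Muchnik lattice of $\Pi^0_1$ classes]{Arithmetic and Kleene's $\mathcal{O}$ in the Muchnik lattice of $\Pi^0_1$ classes}
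\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 03D30; Secondary 03D35, 03D55}
\keywords{Muchnik degrees, $\Pi^0_1$ classes, first-order theory, interpretations, Kleene's $\mathcal{O}$}

\begin{document}

\begin{abstract}
We study the first-order theory of the lattice $\Ew$ of Muchnik degrees of non-empty $\Pi^0_1$ classes. We prove that it is computably isomorphic to the $\omega$-th jump of Kleene's $\KO$, as conjectured by Cole and Simpson. In fact, a single parameter-free interpretation of $(\N,+,\times,\KO)$ works in every non-trivial principal ideal of $\Ew$. Finally, we show that the degree of $\KO$ is the least Turing degree that computes a presentation of the lattice $\Ew$.
\end{abstract}

\maketitle

\section{Introduction}

Muchnik reducibility compares sets of reals according to their non-uniform computational content: $A$ is reducible to $B$ if every element of $B$ computes an element of $A$. The degrees of the non-empty $\Pi^0_1$ subsets of Cantor space form a countable distributive lattice $\Ew$. It contains a copy of the c.e.\ Turing degrees, along with many natural degrees arising from algorithmic randomness and reverse mathematics \cite{Sim07,Sim11}.

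A good deal is known about the algebraic structure of $\Ew$. For example, it embeds every countable distributive lattice \cite{BS04} and it is dense \cite{BSS16}. The complexity of its first-order theory has been harder to identify, and the purpose of this paper is to determine it.

We write $\Th(\mathcal{M})$ for the first-order theory of a structure $\mathcal{M}$. Two sets of numbers are \emph{computably isomorphic} if a computable permutation of $\N$ maps one onto the other. A \emph{presentation} of a countably infinite lattice is an isomorphic lattice with domain $\N$, given by its two operations.

For the best-known degree structures, the theory is as complicated as the definition of the structure permits. The theories of the Medvedev and Muchnik lattices \cite{LNS09,Sha11} and of the Weihrauch lattice \cite{LMPSV24} are computably isomorphic to third-order arithmetic. Those of the c.e.\ Turing degrees (see \cite{NSS98}) and of the lattice $\Es$ of Medvedev degrees of non-empty $\Pi^0_1$ classes \cite{Sha12} are computably isomorphic to first-order arithmetic. The lattice $\Ew$ is in a different position, because its order is not arithmetical: Cole and Simpson \cite{CS07} proved that it is $\Pi^1_1$-complete on indices. The natural upper bound for $\Th(\Ew)$ is therefore $\KO^{(\omega)}$, the $\omega$-th Turing jump of Kleene's $\KO$, and they conjectured that this bound is attained (see also \cite{Sha12}). Shafer \cite{Sha12} showed that $\Th(\Ew)$ is undecidable. To our knowledge this was the best lower bound, and it was not known whether $\Th(\Ew)$ computes true first-order arithmetic.

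We prove the conjecture of Cole and Simpson, and we prove it for the interval $[\zero,\dq]$ below every non-zero $\dq\in\Ew$ (Theorem~\ref{thm:main}). To do so, we define without parameters a class of standard models of arithmetic (Theorem~\ref{thm:standard}), and then we define $\KO$ in these models (Theorem~\ref{thm:interpretation}). It follows that the theory of the Muchnik degrees of $\Sigma^0_3$ sets has the same complexity (Corollary~\ref{cor:Sw}). We also show that a set computes a presentation of $\Ew$ iff it computes $\KO$ (Theorem~\ref{thm:presentations}).

One step of our proof resembles an idea that Lempp, Marcone, and Valenti \cite{LMV} use to decide when a long chain of Medvedev or Weihrauch degrees is bounded. As the set of functionals is countable, separate reductions for the members of the chain can be traded for one reduction that works on a cofinal subchain. They combine this with Turing antichains, on whose subsets reducibility is just reverse inclusion. Both devices have analogues here, with compactness in the role of uncountable cofinality and a non-empty effectively closed subclass in the role of the cofinal subchain. Without an oracle, this form of the trade is a lemma of Simpson \cite{Sim05}. The new point is that, relative to an oracle, it replaces a $\Pi^1_1$ condition on the oracle with a $\Sigma^0_3$ condition, and the latter determines an element of $\Ew$. This leads to a first-order property, which we call \emph{tameness}, under which any two coded models of arithmetic can be compared.

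\subsection{Background}

We refer to \cite{Rog67} for computability theory and to \cite{Hin12,Sim11} for mass problems. We write $\Phi_e$ for the $e$-th Turing functional and $\sigma\prec x$ if the string $\sigma$ is an initial segment of $x$. The $i$-th \emph{column} of $\N$ is $\{\langle i,n\rangle : n\in\N\}$, and $y^{[i]}(n):=y(\langle i,n\rangle)$. A set $A\subseteq\N$ is $\Pi^1_1$ iff there is a uniformly computable sequence of trees $\Lambda_n\subseteq\N^{<\N}$ such that $A=\{n : \Lambda_n \text{ is well-founded}\}$. The set $\KO$ is $\Pi^1_1$-complete, and $\KO^{(\omega)}$ is computably isomorphic to $\Th(\N,+,\times,\KO)$.

A \emph{$\Pi^0_1$ class} is the set of paths through a computable subtree of $2^{<\N}$. We index these classes by a uniformly computable list of trees. Every non-empty $\Pi^0_1$ class has an element computable from $\emptyset'$. Given a $\Pi^0_1$ class $R$, we say that $\Phi_e(x)$ \emph{reaches level $n$ of $R$} if it converges on the first $n$ arguments and the resulting string lies in the tree of $R$. This is a $\Sigma^0_1$ condition, and $\Phi_e(x)$ is an element of $R$ iff it reaches every level of $R$.

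For $A\subseteq\Baire$, let $A\up$ be the set of all $x\in\Cantor$ that compute an element of $A$. If $A$ is $\Sigma^0_3$ then so is $A\up$, uniformly. We say that $A$ is \emph{Muchnik reducible} to $B$, written $A\le_{\mathrm w}B$, if $B\up\subseteq A\up$. The bottom $\zero$ of $\Ew$ is the degree of the classes with a computable element. There is also a top $\one$, the degree of the completions of Peano arithmetic. The following result is known as the Embedding Lemma.

\begin{theorem}[Simpson \cite{Sim07}]\label{thm:embedding}
If $A\subseteq\Baire$ is $\Sigma^0_3$ and $P$ is a non-empty $\Pi^0_1$ class, then $A\cup P$ is Muchnik equivalent to a non-empty $\Pi^0_1$ class.
\end{theorem}

Throughout the paper, we fix a non-zero $\dq\in\Ew$ and a $\Pi^0_1$ class $Q$ of degree $\dq$. The case $\dq=\one$ gives the results about $\Ew$ itself. We let $Z:=Q\up$ and
\[ \LL:=\{U\subseteq\Cantor : U \text{ is } \Sigma^0_3 \text{ and } Z\subseteq U=U\up\}. \]
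This is a lattice under union and intersection, with bottom $Z$ and top $\Cantor$. If $A$ is $\Sigma^0_3$ then $\gen{A}:=A\up\cup Z$ belongs to $\LL$. We call $U\in\LL$ \emph{proper} if $U\neq\Cantor$, i.e., if $U$ has no computable element. Notice that $Z$ is proper, that the union of two proper sets is proper, and that $Z$ contains every $x\ge_{\mathrm T}\emptyset'$.

\begin{remark}\label{rem:dual}
By Theorem~\ref{thm:embedding}, every element of $\LL$ has the form $R\up$ for a non-empty $\Pi^0_1$ class $R$. Hence $R\mapsto R\up$ induces an order-reversing isomorphism between $[\zero,\dq]$ and $(\LL,\subseteq)$. Reversing the order affects neither definability nor the complexity of presentations, so we work in $\LL$.
\end{remark}

\section{Some results on $\Pi^0_1$ classes}

This section contains all the computability-theoretic constructions of the paper. They adapt known techniques, but we need them in specific uniform or relativized forms, so we give full proofs.

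We begin with the passage from many functionals to one. Given $\Pi^0_1$ classes $P$ and $R$, let $K(P,R)$ be the set of all $x\in\Cantor$ for which there are an index $e$ and a non-empty $\Pi^0_1(x)$ class $C\subseteq P$ such that
\[ (\forall y\in C)(\Phi_e(x\oplus y)\in R). \]
Item (1) below relativizes the lemma from \cite{Sim05} mentioned in the introduction. Its proof follows that of the hyperimmune-free basis theorem \cite{JS72}.

\begin{lemma}\label{lem:uniform}
Let $P$ be a non-empty $\Pi^0_1$ class.
\begin{enumerate}
\item Let $(R_j)_j$ be a countable family of $\Pi^0_1$ classes and let $x\in\Cantor$. If $x\oplus y\in\bigcup_j R_j\up$ for every $y\in P$, then $x\in K(P,R_j)$ for some $j$.
\item The set $K(P,R)$ is $\Sigma^0_3$, uniformly in indices for $P$ and $R$.
\item If $P\cap R\up=\emptyset$, then $K(P,R)$ has no computable element.
\end{enumerate}
\end{lemma}
\begin{proof}
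For (1), assume that $x$ is in no $K(P,R_j)$. We build a chain $P=C_0\supseteq C_1\supseteq\cdots$ of non-empty $\Pi^0_1(x)$ classes. Let $(e,j)$ be the $s$-th pair of indices. By assumption, there are $y\in C_s$ and $n$ such that $\Phi_e(x\oplus y)$ does not reach level $n$ of $R_j$. Fix such an $n$ and let $C_{s+1}$ consist of all $y\in C_s$ with this property. This is again a non-empty $\Pi^0_1(x)$ class. By compactness, there is $y\in\bigcap_s C_s$, and $x\oplus y\notin\bigcup_j R_j\up$.

For (2), let $(D^x_k)_k$ be the standard list of the $\Pi^0_1(x)$ classes. Then $x\in K(P,R)$ iff there are $e,k$ such that $P\cap D_k^x\neq\emptyset$ and, for every $n$,
\[ (\forall y\in P\cap D^x_k)(\Phi_e(x\oplus y)\text{ reaches level $n$ of $R$}). \]
By compactness, non-emptiness is a $\Pi^0_1$ condition on $x$ and the displayed formula is a $\Sigma^0_1$ condition on $x$, uniformly in all the indices.

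For (3), if a computable $x$ is in $K(P,R)$ as witnessed by $C$, then $\emptyset\neq C\subseteq P\cap R\up$.
\end{proof}

The next two constructions proceed by finite extensions. They rely on the following standard fact.

\begin{lemma}\label{lem:force}
Let $R$ be a $\Pi^0_1$ class and let $x\in\Cantor\setminus R\up$. For every $e$ and every binary string $\sigma$, there is $\tau\succeq\sigma$ such that $\Phi_e(x\oplus g)$ is not an element of $R$ for any $g\succ\tau$. Such a $\tau$ can be computed uniformly from $x'$, $e$, $\sigma$, and an index for $R$.
\end{lemma}
\begin{proof}
Using $x'$, search for $\tau\succeq\sigma$ and $n$ such that there is no $g\succ\tau$ for which $\Phi_e(x\oplus g)$ reaches level $n$ of $R$. If there were no such pair, then $x$ would compute a sequence $\sigma\prec\tau_0\prec\tau_1\prec\cdots$ such that $\Phi_e(x\oplus g)$ reaches level $n$ of $R$ for all $g\succ\tau_n$. Then $\Phi_e(x\oplus\bigcup_n\tau_n)$ would be an $x$-computable element of $R$.
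\end{proof}

\begin{lemma}\label{lem:bridges}
For every proper $K\in\LL$ and every $n$, there are $b_0,\dots,b_n\le_{\mathrm T}\emptyset'$ in $\Cantor\setminus K$ such that $\emptyset'\le_{\mathrm T}b_j\oplus b_k$ whenever $j\neq k$.
\end{lemma}
\begin{proof}
Write $K=R\up$, where $R$ is a $\Pi^0_1$ class with no computable element. We build the $b_j$ computably in $\emptyset'$, starting from empty strings. At the beginning of stage $e$, we have initial segments $\sigma_0,\dots,\sigma_n$ of equal length. Applying Lemma~\ref{lem:force} (with a computable $x$) $n+1$ times in succession, we find one string $\nu$ such that $\Phi_e(g)$ is not an element of $R$ for any $j\le n$ and any $g\succ\sigma_j\cat\nu$. We replace $\sigma_j$ with $\sigma_j\cat\nu\cat\beta_j$, where $\beta_j$ is the string of length $n+1$ with value $\emptyset'(e)$ at $j$ and value $1-\emptyset'(e)$ elsewhere.

The choice of the strings $\nu$ ensures that $b_j\notin K$. If $j<k$, then each stage creates exactly two positions where $b_j$ and $b_k$ differ. At the first of the two positions created at stage $e$, the value of $b_j$ is $\emptyset'(e)$. Hence $b_j\oplus b_k$ computes $\emptyset'$.
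\end{proof}

The second construction hides a path through a tree in a real of little computational power. The coding is the one from Friedberg's jump inversion theorem. Related arguments are used in \cite{CS07,BSS16} to bring hyperarithmetical theory into $\Ew$.

\begin{lemma}\label{lem:trees}
Let $P$ be a non-empty $\Pi^0_1$ class, let $(R_j)_{j\in\N}$ be uniformly $\Pi^0_1$ classes with $P\cap\bigcup_j R_j\up=\emptyset$, and let $\Lambda\subseteq\N^{<\N}$ be a computable tree. Uniformly in these data, there is a $\Pi^0_2$ set $G\subseteq P\up$ such that $G=\emptyset$ if $\Lambda$ is well-founded, and $G\not\subseteq\bigcup_j R_j\up$ otherwise.
\end{lemma}
\begin{proof}
For $x\in P$, we define $f^x\colon\N^{<\N}\to 2^{<\N}$ by recursion. It maps the empty string to itself. If $|\sigma|=\langle e,j\rangle$, then $f^x(\sigma\cat n)$ is the extension of $f^x(\sigma)\cat 0^n1$ given by Lemma~\ref{lem:force} for $x$, $e$, and $R_j$. A fixed procedure computes $f^x$ from $x'$. We run it for every $x\in\Cantor$, allowing $f^x$ to be partial when $x\notin P$. The relation $f^x(\sigma)=\tau$ is then $\Sigma^0_2$ in $(x,\sigma,\tau)$.

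Let $G$ be the set of all $x\oplus g$ such that $x\in P$, $g$ has infinitely many ones, and the following holds for all $\sigma,n,\tau,\tau'$:
\[ \big(f^x(\sigma)=\tau \land f^x(\sigma\cat n)=\tau' \land \tau\cat 0^n1\prec g\big)\rightarrow\big(\tau'\prec g \land \sigma\cat n\in\Lambda\big). \]
This is a $\Pi^0_2$ subset of $P\up$.

Assume that $x\oplus g\in G$. Whenever $f^x(\sigma)\prec g$, there is $n$ with $f^x(\sigma)\cat 0^n1\prec g$, and so $f^x(\sigma\cat n)\prec g$ and $\sigma\cat n\in\Lambda$. Starting from the empty string, we obtain a path through $\Lambda$.

Conversely, let $z$ be a path through $\Lambda$. Choose $x\in P$ and let $g:=\bigcup_k f^x(z{\restriction}k)$. If $f^x(\sigma)\cat 0^n1\prec g$, then an induction on $k\le|\sigma|$ shows that $(\sigma\cat n)(k)=z(k)$. It follows that $x\oplus g\in G$. The definition of $f^x$ guarantees that $x\oplus g\notin\bigcup_j R_j\up$.
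\end{proof}

\subsection{Independent classes}

In place of a Turing antichain, we use an independent sequence of $\Pi^0_1$ classes. Such sequences go back to Jockusch and Soare \cite{JS72} and underlie the results of \cite{BS04,Sha12}. We obtain ours from the columns of a thin separating class, built by the method of Martin and Pour-El \cite{MP70}. The next lemma lets us treat all the requirements in the same way.

A function $h\colon 2^{<\N}\to\N$ is \emph{monotone} if $\sigma\preceq\tau$ implies $h(\sigma)\le h(\tau)$. In this case, we let $h(y):=\sup_n h(y{\restriction}n)$ for $y\in\Cantor$.

\begin{lemma}\label{lem:scores}
Let $(h_k)_{k\in\N}$ be uniformly computable monotone functions such that $h_k(y)<\infty$ for every $k$ and every computable $y$. There is a partial computable function $\alpha$ with values in $\{0,1\}$ such that
\begin{enumerate}
\item every column contains infinitely many points outside the domain of $\alpha$;
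\item every $h_k$ is finite and locally constant on $P:=\{y\in\Cantor : y\text{ extends }\alpha\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
A \emph{pattern} is a finite string over $\{0,1,*\}$. We number its stars from left to right, starting from $0$. If $\pi$ has more than $k$ stars, let $\pi|_k$ be the part of $\pi$ that precedes star $k$. If $\pi$ has exactly $k$ stars, let $H_k(\pi)$ be the sum of the values of $h_k$ on the $2^k$ strings obtained by replacing the stars with bits. Fix a computable $c\colon\N\to\N$ that takes every value infinitely often.

We define a computable sequence of patterns $\pi_s$, where $\pi_0$ is empty. We say that $k$ \emph{requires attention} at stage $s$ if $\pi_s$ has more than $k$ stars and some way of replacing all the stars numbered $\ge k$ with bits yields a pattern $\pi$ with $H_k(\pi)>H_k(\pi_s|_k)$. If some $k$ requires attention, we take the least such $k$ and the first corresponding $\pi$, and we say that $k$ \emph{acts}. Otherwise, we let $\pi:=\pi_s$ and we let $k$ be the number of its stars. In both cases, $\pi$ has exactly $k$ stars. We set $\pi_{s+1}:=\pi\cat 0^r\cat{*}$, where $r$ is least such that the new star lies in column $c(k)$.

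We claim that, for every $k$ and all sufficiently large $s$, the pattern $\pi_s$ has more than $k$ stars and no number $\le k$ acts at stage $s$. By induction, assume that from stage $s_0$ on there are at least $k$ stars and no number $<k$ acts. After stage $s_0$, there are always more than $k$ stars, and $\pi_s|_k$ changes only when $k$ acts. Each such action properly extends $\pi_s|_k$ and increases $H_k(\pi_s|_k)$. If $k$ acted infinitely often, the union of these patterns would be a computable infinite sequence with $k$ stars, and $h_k$ would be infinite on one of the $2^k$ computable reals obtained by filling them in. This proves the claim.

Therefore the patterns converge to an infinite sequence with infinitely many stars, whose star $k$ lies in column $c(k)$. Let $\alpha$ be the partial function given by its bits. A bit is never changed once it is written, so $\alpha$ is partial computable, and (1) holds.

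To prove (2), let $\ell$ be the final position of star $k$ and let $y\in P$. For large $s$, replace the stars of $\pi_s$ numbered $\ge k$ with the corresponding bits of $y$, and call the result $\pi$. Since $k$ does not require attention, $H_k(\pi)\le H_k(\pi_s|_k)$. By monotonicity, the two sums must agree term by term. In particular, $h_k(y{\restriction}|\pi_s|)=h_k(y{\restriction}\ell)$. As $|\pi_s|$ tends to infinity, $h_k(y)=h_k(y{\restriction}\ell)$.
\end{proof}

\begin{proposition}\label{prop:independent}
There is a uniformly $\Pi^0_1$ sequence $(P_i)_{i\in\N}$ of non-empty classes such that:
\begin{enumerate}
\item if $F\subseteq\N$ is finite and $y_i\in P_i$ for $i\in F$, then $\bigoplus_{i\in F}y_i$ computes no element of $Q$ and no element of $P_j$ for $j\notin F$;
\item if $C\subseteq P_i$ is a non-empty $\Pi^0_1$ class, then $C\up=P_i\up$.
\end{enumerate}
\end{proposition}
\begin{proof}
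Let $h_{2e}(\sigma)$ be $0$ if $\sigma$ lies in the tree of the $e$-th $\Pi^0_1$ class, and $1$ otherwise. Let $h_{2e+1}(\sigma)$ be the largest $n\le|\sigma|$ such that $\Phi_e$, with oracle $\sigma$, reaches level $n$ of $Q$ within $|\sigma|$ steps. Then $h_{2e+1}(y)=\infty$ iff $\Phi_e(y)\in Q$. Since $Q$ has no computable element, Lemma~\ref{lem:scores} applies and yields $\alpha$ and $P$. The even-indexed functions ensure that every $\Pi^0_1$ subclass of $P$ is relatively open in $P$. The odd-indexed ones ensure that $P\cap Q\up=\emptyset$.

Let $P_i$ be the class of all $z\in\Cantor$ such that $z(n)=\alpha(\langle i,n\rangle)$ whenever the latter is defined. Thus $y\in P$ iff $y^{[i]}\in P_i$ for every $i$.

In (1), the $y_i$ are columns of some element of $P$, so their join computes no element of $Q$. Assume that $\Phi_e(\bigoplus_{i\in F}y_i)=z\in P_j$ with $j\notin F$. Choose $y\in P$ such that $y^{[j]}=z$ and $y^{[i]}=y_i$ for $i\in F$. Let $C$ be the $\Pi^0_1$ class of all $w\in P$ such that $\Phi_e(\bigoplus_{i\in F}w^{[i]})$ agrees with $w^{[j]}$ wherever it converges. Then $y\in C$. However, changing $y$ at any one point of column $j$ outside the domain of $\alpha$ gives an element of $P\setminus C$. There are infinitely many such points, so $C$ is not open in $P$, a contradiction.

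In (2), the class $\{y\in P : y^{[i]}\in C\}$ is non-empty and open in $P$. Hence there is a string $\sigma$ that has an extension in $P$ and such that $y^{[i]}\in C$ whenever $\sigma\prec y\in P$. Overwriting the beginning of any element of $P$ with $\sigma$ gives an element of $P$. It follows that every element of $P_i$ differs only finitely from an element of $C$.
\end{proof}

\section{Arithmetic in the Muchnik degrees}

We now come to the interpretation. As in \cite{Sha12}, numbers are represented by the irreducible pieces of a parameter. Our components are, in the dual order, Shafer's meet-irreducible degrees that ``meet to'' a given degree.

\begin{definition}
We say that $X\in\LL$ is \emph{prime} if, for all $U,V\in\LL$, $X\subseteq U\cup V$ implies $X\subseteq U$ or $X\subseteq V$. A prime $X$ is a \emph{component} of $W\in\LL$ if there is $T\in\LL$ such that $X\cup T=W$ and $X\not\subseteq T$. Any such $T$ is called a \emph{remainder} of $X$ in $W$.
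\end{definition}

\begin{lemma}\label{lem:components}
Let $W\in\LL$.
\begin{enumerate}
\item A remainder of a component of $W$ includes all the other components of $W$.
\item Assume that $W=\bigcup_{i\in I}X_i$, where each $X_i$ is prime, and that each set $T_i:=Z\cup\bigcup_{j\neq i}X_j$ belongs to $\LL$ and does not include $X_i$. Then the components of $W$ are exactly the $X_i$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), let $X,X'$ be components with remainders $T,T'$, and assume $X'\not\subseteq T$. Since $X'$ is prime, $X'\subseteq X$. This implies $X\not\subseteq T'$, and so $X\subseteq X'$ because $X$ is prime. Hence $X=X'$.

For (2), each $X_i$ is a component with remainder $T_i$. By (1), a remainder of any further component would include every $X_i$, and hence all of $W$, which is impossible.
\end{proof}

Fix $(P_i)_{i\in\N}$ as in Proposition~\ref{prop:independent}. Let $S_i:=\gen{P_i}$ and, for a non-empty finite $F\subseteq\N$, let $S_F:=\bigcap_{i\in F}S_i$. These sets are uniformly $\Sigma^0_3$, so the union of any non-empty computable family of them belongs to $\LL$. It is convenient to let $R^i_j:=P_j$ for $j\neq i$ and $R^i_i:=Q$. With this notation,
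\begin{equation}\label{eq:others}
\bigcup_{j\neq i}S_j=\bigcup_{j\in\N}(R^i_j)\up, \qquad\text{and this set is disjoint from }P_i.
\end{equation}

\begin{lemma}\label{lem:free}
The sets $S_i$ have the following properties.
\begin{enumerate}
\item Each $S_i$ is prime.
\item If $\mathcal{G}$ is a family of non-empty finite sets, then $S_F\subseteq\bigcup_{G\in\mathcal{G}}S_G$ iff $G\subseteq F$ for some $G\in\mathcal{G}$.
\item If $I\subseteq\N$ is infinite and computable, then the components of $\bigcup_{i\in I}S_i$ are exactly the $S_i$ with $i\in I$, and they are pairwise distinct.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), by Remark~\ref{rem:dual} it is enough to consider an inclusion $S_i\subseteq R_0\up\cup R_1\up$, where $R_0,R_1$ are $\Pi^0_1$ classes with $R_0\up,R_1\up\in\LL$. Lemma~\ref{lem:uniform}(1), applied to a computable $x$, gives $j<2$ and a non-empty $\Pi^0_1$ class $C\subseteq P_i\cap R_j\up$. Then $P_i\up=C\up\subseteq R_j\up$, and so $S_i\subseteq R_j\up$.

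For the non-trivial direction of (2), choose $y_i\in P_i$ for $i\in F$. By Proposition~\ref{prop:independent}(1), their join belongs to $S_G$ iff $G\subseteq F$. Finally, (3) follows from (1), (2), and Lemma~\ref{lem:components}(2).
\end{proof}

Lemma~\ref{lem:free} suffices to code the standard model of arithmetic with parameters. The difficulty is to recognize the standard models among all the coded ones. The usual strategy \cite{NSS98,Sha12} compares two models by coding bijections between their finite initial segments. For this, we need some control over the intersections of an arbitrary component with other elements of $\LL$. The following first-order property provides it.

\begin{definition}
We say that $W\in\LL$ is \emph{tame} if there is a proper $K\in\LL$ such that every component $X$ of $W$ has a remainder $T$ satisfying
\[ (\forall U\in\LL)(U\cap X\subseteq T\rightarrow U\subseteq K). \]
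\end{definition}

\begin{proposition}\label{prop:tame}
If $I\subseteq\N$ is infinite and computable, then $\bigcup_{i\in I}S_i$ is tame.
\end{proposition}
\begin{proof}
Let $K:=\gen{\bigcup_{i,j}K(P_i,R^i_j)}$. By \eqref{eq:others} and items (2) and (3) of Lemma~\ref{lem:uniform}, $K$ is a proper element of $\LL$. Given $i\in I$, consider the remainder $T:=\bigcup_{j\in I\setminus\{i\}}S_j$ of $S_i$. Assume that $U\in\LL$ satisfies $U\cap S_i\subseteq T$, and let $x\in U$. For every $y\in P_i$, we have
\[ x\oplus y\in U\cap S_i\subseteq T\subseteq\bigcup_{j}(R^i_j)\up. \]
Lemma~\ref{lem:uniform}(1) now gives $x\in K$.
\end{proof}

Given $W,W',B,C,C'\in\LL$, we say that a component $X$ of $W$ is \emph{linked} to a component $X'$ of $W'$ by $(B,C,C')$ if there is a component $D$ of $B$ such that $X\cap D\subseteq C$ and $X'\cap D\subseteq C'$. Between tame elements, every finite matching can be described in this way.

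\begin{proposition}\label{prop:matching}
Let $W$ and $W'$ be tame. Let $X_0,\dots,X_n$ be distinct components of $W$, and let $X'_0,\dots,X'_n$ be distinct components of $W'$. There are $B,C,C'\in\LL$ such that the pairs linked by $(B,C,C')$ are exactly the pairs $(X_j,X'_j)$ with $j\le n$.
\end{proposition}
\begin{proof}
Let $K$ and $K'$ witness that $W$ and $W'$ are tame. Apply Lemma~\ref{lem:bridges} to the proper set $K\cup K'$ to obtain $b_0,\dots,b_n$. By the limit lemma, each singleton $\{b_j\}$ is $\Pi^0_2$, so $B_j:=\gen{\{b_j\}}\in\LL$. An element of $\LL$ includes $B_j$ iff it contains $b_j$, hence $B_j$ is prime. If $j\neq k$ then $B_j\cap B_k=Z$, since a real that computes both $b_j$ and $b_k$ computes $\emptyset'$. As $b_j\notin Z$, Lemma~\ref{lem:components}(2) shows that the components of $B:=\bigcup_{j\le n}B_j$ are exactly the $B_j$. Define
\[ C:=\bigcup_{j\le n}(X_j\cap B_j),\qquad C':=\bigcup_{j\le n}(X'_j\cap B_j). \]

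We claim that, for every component $X$ of $W$ and every $j\le n$, we have $X\cap B_j\subseteq C$ iff $X=X_j$. The right-to-left direction is clear. Assume that $X\cap B_j\subseteq C$ and $X\neq X_j$, and let $T$ be a remainder of $X$ as in the definition of tameness. Using Lemma~\ref{lem:components}(1), we obtain
\[ X\cap B_j\subseteq C\cap B_j= X_j\cap B_j\subseteq X_j\subseteq T. \]
Hence $B_j\subseteq K$, contradicting $b_j\notin K$. The same argument applies to $W'$ and $C'$, and the proposition follows.
\end{proof}

We can now describe the coded models. A tuple $\bar p=(W_0,W_1,W_2,C_=,C_+,C_\times)$ of elements of $\LL$ determines a structure $M(\bar p)$, whose domain is the set of components of $W_0$. Given components $X$, $X_1$, $X_2$ of $W_0$, $W_1$, $W_2$ respectively, we call $(X_1,X_2)$ a \emph{copy} of $X$ if $X\cap X_1\cap X_2\subseteq C_=$. For $\circ\in\{+,\times\}$, we declare that $X\circ Y=V$ holds in $M(\bar p)$ if there are a copy $(Y_1,Y_2)$ of $Y$ and a copy $(V_1,V_2)$ of $V$ such that
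\[ X\cap Y_1\cap V_2\subseteq C_\circ. \]

We say that $\bar p$ is a \emph{code} if $W_0$ is tame and these two relations are the graphs of operations that make $M(\bar p)$ a model of $\mathrm{PA}^-$. Here $\mathrm{PA}^-$ is the finitely axiomatized theory of the non-negative parts of discretely ordered rings, with $0$, $1$, and $\le$ defined from $+$ and $\times$. Each of its models has an initial segment isomorphic to $\N$ (see \cite{Kay91}). Being a code is a first-order property of $\bar p$. A code is \emph{standard} if $M(\bar p)\cong(\N,+,\times)$.

\begin{lemma}\label{lem:code}
There is a standard code $\bar p_0$ in which each number $n$ is represented by $S_{3n}$.
\end{lemma}
\begin{proof}
For $r<3$, let $W_r:=\bigcup_n S_{3n+r}$. Let $C_=$, $C_+$, and $C_\times$ be the unions of the sets $S_{\{3a,3b+1,3c+2\}}$ over the triples with $a=b=c$, with $a+b=c$, and with $ab=c$, respectively. By Lemma~\ref{lem:free}, the components of $W_r$ are the sets $S_{3n+r}$, the only copy of $S_{3n}$ is $(S_{3n+1},S_{3n+2})$, and $S_{3a}\circ S_{3b}=S_{3c}$ holds iff $a\circ b=c$. By Proposition~\ref{prop:tame}, $W_0$ is tame.
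\end{proof}

Putting together Proposition~\ref{prop:matching} and Lemma~\ref{lem:code}, we can eliminate the parameters.

\begin{theorem}\label{thm:standard}
The set of standard codes is definable in $(\LL,\subseteq)$ without parameters. So is the relation ``$\bar p$ and $\bar p'$ are standard codes, and $X\in M(\bar p)$ and $X'\in M(\bar p')$ represent the same number''. The defining formulas do not depend on $\dq$.
\end{theorem}
\begin{proof}
For codes $\bar p,\bar p'$ and elements $X\in M(\bar p)$ and $X'\in M(\bar p')$, let $\mathrm{Eq}(\bar p,X,\bar p',X')$ be the following first-order statement: there are $B,C,C'$ such that the pairs of components of $W_0$ and $W_0'$ linked by $(B,C,C')$ form a bijection from $\{Y\in M(\bar p): Y\le X\}$ onto $\{Y'\in M(\bar p'):Y'\le X'\}$.

If $\mathrm{Eq}$ holds, then these two initial segments have the same cardinality. Conversely, if they have the same finite cardinality, then $\mathrm{Eq}$ holds by Proposition~\ref{prop:matching}. In particular, for standard codes, $\mathrm{Eq}$ says that $X$ and $X'$ represent the same number.

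We claim that a code $\bar p$ is standard iff, for every code $\bar p'$ and every $X\in M(\bar p)$, there is $X'\in M(\bar p')$ with $\mathrm{Eq}(\bar p,X,\bar p',X')$. If $\bar p$ is standard, we find $X'$ in the standard part of $M(\bar p')$. If it is not, the condition fails for $\bar p'=\bar p_0$ and any non-standard $X$.
\end{proof}

\subsection{Kleene's $\KO$}

Theorem~\ref{thm:standard} already shows that $\Th(\Ew)$ computes true first-order arithmetic. To reach $\KO^{(\omega)}$, we first code $\Pi^1_1$ sets with parameters. Let
\[ V_*:=\bigcup_{i\neq j}(S_i\cap S_j)\in\LL. \]

\begin{lemma}\label{lem:pi11}
For every $\Pi^1_1$ set $A\subseteq\N$, there is $U\in\LL$ such that
\[ A=\{i\in\N : U\cap S_i\subseteq V_*\}. \]
\end{lemma}
\begin{proof}
Let $(\Lambda_i)_i$ be uniformly computable trees such that $i\in A$ iff $\Lambda_i$ is well-founded. By \eqref{eq:others}, we can apply Lemma~\ref{lem:trees} to $P_i$, $(R^i_j)_j$, and $\Lambda_i$. We obtain uniformly $\Pi^0_2$ sets $G_i\subseteq S_i$. Let $U:=\gen{\bigcup_i G_i}$.

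If $i\in A$, then $G_i=\emptyset$, so $U\subseteq\bigcup_{j\neq i}S_j$ and $U\cap S_i\subseteq V_*$. If $i\notin A$, then some element of $G_i$ lies outside $\bigcup_{j\neq i}S_j$. This element belongs to $U\cap S_i$ but not to $V_*$.
\end{proof}

The lemma concerns only the particular sequence $(S_i)_i$, and we have not singled out this sequence by a formula. This causes no harm: $\KO$ can be recovered from the least set with an arithmetical closure property, and we can quantify over all standard codes at once.

\begin{theorem}\label{thm:interpretation}
The structure $(\N,+,\times,\KO)$ is interpretable without parameters in $[\zero,\dq]$, by formulas that do not depend on $\dq$.
\end{theorem}
\begin{proof}
By Theorem~\ref{thm:standard} and Lemma~\ref{lem:code}, the pairs $(\bar p,X)$ with $\bar p$ a standard code and $X\in M(\bar p)$, taken modulo $\mathrm{Eq}$, give a parameter-free interpretation of $(\N,+,\times)$ in $\LL$. It remains to define $\KO$.

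Fix uniformly computable trees $\Lambda_n$ such that $n\in\KO$ iff $\Lambda_n$ is well-founded, and identify $\N\times\N^{<\N}$ with $\N$ via a computable bijection. Call $A\subseteq\N$ \emph{inductive} if, for all $n$ and $\sigma$,
\[ \big(\sigma\notin\Lambda_n\lor(\forall k)((n,\sigma\cat k)\in A)\big)\rightarrow(n,\sigma)\in A. \]
This is a first-order property of $(\N,+,\times,A)$. The $\Pi^1_1$ set
\[ \Omega:=\{(n,\sigma): \text{no path through $\Lambda_n$ extends $\sigma$}\} \]
is inductive. It is also included in every inductive set $A$. Indeed, if $(n,\sigma)\notin A$, then $\sigma\in\Lambda_n$ and $(n,\sigma\cat k)\notin A$ for some $k$, and iterating this step gives a path through $\Lambda_n$ that extends $\sigma$.

For a standard code $\bar p$ and $U,V\in\LL$, let $A(\bar p,U,V)$ be the set of numbers whose representative $X\in M(\bar p)$ satisfies $U\cap X\subseteq V$. Membership in this set is uniformly definable from $\bar p,U,V$, and hence so is the property of being inductive. Applying Lemma~\ref{lem:pi11} to $\{3m:m\in\Omega\}$, we find $U$ such that $A(\bar p_0,U,V_*)=\Omega$. Therefore $m\in\Omega$ iff $m$ belongs to every inductive set of the form $A(\bar p,U,V)$. This defines $\Omega$ without parameters. Finally, $n\in\KO$ iff $(n,\sigma)\in\Omega$ for the empty string $\sigma$.
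\end{proof}

\begin{theorem}\label{thm:main}
For every non-zero $\dq\in\Ew$, the first-order theory of $([\zero,\dq],\le)$ is computably isomorphic to $\KO^{(\omega)}$. In particular, $\Th(\Ew)$ is computably isomorphic to $\KO^{(\omega)}$.
\end{theorem}
\begin{proof}
Theorem~\ref{thm:interpretation} gives a many-one reduction of $\Th(\N,+,\times,\KO)$ to $\Th([\zero,\dq])$. For the converse, the set of indices of non-empty $\Pi^0_1$ classes is arithmetical, and $P\le_{\mathrm w}R$ is expressed by the $\Pi^1_1$ formula $(\forall y\in R)(\exists e)(\Phi_e(y)\in P)$. Both are therefore definable in $(\N,+,\times,\KO)$. Using a numeral for an index of $Q$, we obtain an interpretation of $[\zero,\dq]$ in this structure. The two reductions can be made injective by padding sentences, so Myhill's isomorphism theorem applies.
\end{proof}

Since $\Th(\Es)$ is computably isomorphic to $\emptyset^{(\omega)}$ \cite{Sha12}, it follows that no principal ideal of $\Ew$ is elementarily equivalent to $\Es$.

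The fact that the formulas are independent of $\dq$ has a further consequence. Let $\Sw$ be the lattice of Muchnik degrees of non-empty $\Sigma^0_3$ subsets of $\Baire$ (see \cite{Sim11}).

\begin{corollary}\label{cor:Sw}
$\Th(\Sw)$ is computably isomorphic to $\KO^{(\omega)}$.
\end{corollary}
\begin{proof}
Non-emptiness of $\Sigma^0_3$ sets is $\Sigma^1_1$ on indices and Muchnik reducibility between them is $\Pi^1_1$, so $\Sw$ is interpretable in $(\N,+,\times,\KO)$.

Conversely, let $\varphi$ be a sentence in the language of $(\N,+,\times,\KO)$, and let $\varphi^*$ be its translation under Theorem~\ref{thm:interpretation}. We claim that $\varphi$ is true iff $\Sw$ satisfies
\[ (\exists\mathbf{s}>\zero)(\forall\mathbf{r})\big(\zero<\mathbf{r}\le\mathbf{s}\rightarrow[\zero,\mathbf{r}]\models\varphi^*\big). \]
By Theorem~\ref{thm:embedding}, $\Ew$ is exactly the interval $[\zero,\one]$ of $\Sw$. If $\varphi$ is true, we can therefore take $\mathbf{s}=\one$. If $\varphi$ is false and $\mathbf{s}>\zero$, then the meet $\mathbf{r}$ of $\mathbf{s}$ and $\one$ is a non-zero element of $\Ew$, and $\varphi^*$ fails in $[\zero,\mathbf{r}]$. We conclude as in Theorem~\ref{thm:main}.
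\end{proof}

\section{Presentations}

Shafer \cite{Sha12} proved that $\zero'''$ is the least Turing degree that computes a presentation of the lattice $\Es$. We now prove the corresponding result for $\Ew$. Theorem~\ref{thm:interpretation} only shows that $\KO$ is arithmetical in every presentation. To compute $\KO$, we need to locate the sets $S_n$ by existential formulas. It is enough to find upper bounds for $S_n$ and for a remainder of $S_n$.

For $\varepsilon<2$ and $n\in\N$, define the following elements of $\LL$, where congruences are modulo $2$:
\begin{gather*}
E_\varepsilon:=\bigcup\{S_i : i\equiv\varepsilon\},\qquad T_n:=\bigcup\{S_i : i\equiv n,\ i\neq n\},\\
N_\varepsilon:=\bigcup\{S_i\cap S_j : i\equiv\varepsilon,\ j\not\equiv\varepsilon,\ j\neq i+1\}.
\end{gather*}
By Lemma~\ref{lem:free}(2),
\begin{equation}\label{eq:adjacent}
S_i\cap S_{i+1}\not\subseteq N_\varepsilon\qquad\text{whenever } i\equiv\varepsilon.
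\end{equation}
An \emph{$n$-ladder} is a sequence $(X_i,Y_i)_{i\le n}$ of pairs of elements of $\LL$ such that $(X_0,Y_0)=(S_0,T_0)$ and, for every $i<n$, letting $\varepsilon$ be the parity of $i$:
\begin{itemize}
\item[(a)] $E_{1-\varepsilon}\subseteq X_{i+1}\cup Y_{i+1}$;
\item[(b)] $X_i\cap Y_{i+1}\subseteq N_\varepsilon$ and $Y_i\cap X_{i+1}\subseteq N_\varepsilon$;
\item[(c)] if $\varepsilon=1$, then $S_0\subseteq Y_{i+1}$.
\end{itemize}

\begin{lemma}\label{lem:ladder}
The sequence $(S_i,T_i)_{i\le n}$ is an $n$-ladder. Moreover, every $n$-ladder satisfies $S_n\subseteq X_n$ and $T_n\subseteq Y_n$.
\end{lemma}
\begin{proof}
The first statement is immediate from the definitions. We prove the second by induction, the case $n=0$ being trivial. Consider an $(n+1)$-ladder with $S_n\subseteq X_n$ and $T_n\subseteq Y_n$, and let $\varepsilon$ be the parity of $n$. Since the $S_j$ are prime, (a) implies that every $S_j$ with $j\not\equiv\varepsilon$ is included in $X_{n+1}$ or in $Y_{n+1}$.

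If $S_{n+1}\subseteq Y_{n+1}$, then (b) gives $S_n\cap S_{n+1}\subseteq N_\varepsilon$, against \eqref{eq:adjacent}. Hence $S_{n+1}\subseteq X_{n+1}$. Now let $j\not\equiv\varepsilon$ with $j\neq n+1$. If $j=0$, then $S_j\subseteq Y_{n+1}$ by (c). If $j>0$, then $S_{j-1}\subseteq T_n\subseteq Y_n$, so (b) and \eqref{eq:adjacent} rule out $S_j\subseteq X_{n+1}$. Therefore $T_{n+1}\subseteq Y_{n+1}$.
\end{proof}

\begin{theorem}\label{thm:presentations}
For every non-zero $\dq\in\Ew$, a set computes a presentation of the lattice $[\zero,\dq]$ iff it computes $\KO$. In particular, this holds for $\Ew$.
\end{theorem}
\begin{proof}
With oracle $\KO$, we can decide non-emptiness and Muchnik reducibility for indices of $\Pi^0_1$ classes. We can therefore list the least indices of the infinitely many degrees in $[\zero,\dq]$. Joins and meets are given by products and unions of classes, which are computable operations on indices. Hence $\KO$ computes a presentation.

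Conversely, a presentation of $[\zero,\dq]$ gives a presentation of $\LL$ by exchanging the two operations. Let $U$ be given by Lemma~\ref{lem:pi11} for $A=\KO$. We claim that, for every $n$ of parity $\varepsilon$,
\begin{align*}
n\in\KO&\iff\text{some $n$-ladder satisfies } U\cap X_n\subseteq V_*,\\
n\notin\KO&\iff\text{some $n$-ladder satisfies } U\cap E_\varepsilon\not\subseteq Y_n\cup V_*.
\end{align*}

Assume first that $n\in\KO$, i.e., $U\cap S_n\subseteq V_*$. Then the ladder $(S_i,T_i)_{i\le n}$ satisfies the first condition. No $n$-ladder satisfies the second, because $E_\varepsilon=S_n\cup T_n$ and $T_n\subseteq Y_n$. Assume now that $n\notin\KO$, and let $x\in(U\cap S_n)\setminus V_*$. No $n$-ladder satisfies the first condition, because $S_n\subseteq X_n$. Since $S_n\cap T_n\subseteq V_*$, we have $x\notin T_n$, so the ladder $(S_i,T_i)_{i\le n}$ satisfies the second condition. This proves the claim.

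Both right-hand sides are existential formulas in the language of lattices, obtained effectively from $n$. They use only the parameters $S_0$, $T_0$, $E_0$, $E_1$, $N_0$, $N_1$, $U$, and $V_*$. Hence $\KO$ and its complement are both c.e.\ in the presentation.
\end{proof}

The operations of a countable lattice are computable from the jump of its order relation, so we also obtain:

\begin{corollary}\label{cor:order}
The partial order $\Ew$ has no hyperarithmetical copy. \qed
\end{corollary}

\section{Open questions}

Our results cover the intervals of $\Ew$ whose lower endpoint is $\zero$. This restriction is used, for instance, in Proposition~\ref{prop:matching}, where we need the meet of two non-zero degrees to be non-zero. By the density theorem \cite{BSS16}, every non-trivial interval is infinite, which suggests the following question.

\begin{open}
Is $\Th([\mathbf{p},\dq])$ computably isomorphic to $\KO^{(\omega)}$ for all $\mathbf{p}<\dq$ in $\Ew$?
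\end{open}

We have shown that $\Ew$ and $(\N,+,\times,\KO)$ are interpretable in each other. We do not know whether they are bi-interpretable. A positive answer would imply that $\Ew$ is rigid and that each of its elements, such as the degree of the Martin-L\"of random reals, is definable.

\begin{open}
Consider the map that sends a number $e$ of the interpreted model to the degree of the $e$-th $\Pi^0_1$ class, when this class is non-empty. Is this map definable in $\Ew$?
\end{open}

Finally, the proof of Theorem~\ref{thm:presentations} uses both lattice operations. For a copy of the partial order, it only shows that $\KO$ is computable from the jump of the copy.

\begin{open}
Does every copy of the partial order $\Ew$ compute $\KO$?
\end{open}

\end{document}
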